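\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nq}{\mathbb{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Bloch's conjecture}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:structure}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Bloch's conjecture for minimal threefolds]{Bloch's conjecture for Gorenstein minimal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Relations between virtual fundamental classes have recently led to a proof of Bloch's conjecture for surfaces with $p_g=0$. Taking this theorem as an input, we prove the corresponding conjecture for all complex projective threefolds with a Gorenstein minimal model, in particular for all smooth threefolds with nef canonical class. We also prove it for all threefolds with $q\geq 2$, and for all irregular threefolds of Kodaira dimension at most one.

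For a Gorenstein minimal threefold with $p_g=0$ we identify the Chow group of zero cycles with that of a curve or a surface, and we show that the Chow motive of every smooth model is of abelian type.
\end{abstract}
\maketitle

\section{Introduction}

The recent proof \cite{oai} of Bloch's conjecture for surfaces with $p_g=q=0$ rests on two facts:
\begin{itemize}
\item[i)] If a nonzero multiple of the diagonal of a surface is a sum of external products, then all points of the surface are rationally equivalent \cite{bs,ro}.
\item[ii)] An identity of this kind is produced by a relation between virtual fundamental classes of Hilbert schemes of curves and points.
\end{itemize}
The virtual fundamental classes of Hilbert schemes of curves are due to D\"urr, Kabanov and Okonek \cite{dko}, and relations between them in the Chow group were found by D\"urr and Okonek \cite{do}. Chang and Kiem \cite{ck} completed the proof that these classes compute the Seiberg-Witten invariants, so their numerical content is understood. Their consequences for algebraic cycles are only beginning to appear.

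In this note we carry these consequences to dimension three. Let $X$ be a smooth connected projective variety over $\nc$, and let $A_0(X)$ be its Chow group of zero cycles with rational coefficients. One says that $A_0(X)$ is \emph{supported in dimension $w$} if it is generated by the points of a closed subset of dimension at most $w$. By the theorem of Mumford and Roitman, this forces $h^{i,0}(X)=0$ for $i>w$. The converse is the following form of the generalized Bloch conjecture; see \cite{vo2,bv}.

\begin{conj}
If $h^{i,0}(X)=0$ for all $i>w$, then $A_0(X)$ is supported in dimension $w$.
\end{conj}

A \emph{minimal model} of a threefold $X$ is a projective threefold $Y$, birational to $X$, with terminal singularities and nef canonical class. It is \emph{Gorenstein} if $K_Y$ is Cartier. Our main result is:

\begin{introA}
Bloch's conjecture holds for a threefold $X$ in each of the following cases:
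\begin{itemize}
\item[i)] $X$ has a Gorenstein minimal model.
\item[ii)] $q(X)\geq 2$.
\item[iii)] $q(X)=1$ and $\kappa(X)\leq 1$.
\end{itemize}
\end{introA}

Case i) includes every smooth threefold with nef canonical class, and hence every smooth projective threefold without rational curves. In this case we obtain more precise information:

\begin{introB}
Let $X$ be a threefold with $p_g(X)=0$ which has a Gorenstein minimal model.
\begin{itemize}
\item[i)] There is a dominant rational map $X\dashrightarrow Z$, where $Z$ is a curve or a surface with $\chi(\co_Z)\leq 0$, which induces an isomorphism of the integral Chow groups of zero cycles.
\item[ii)] The rational Chow motive of $X$ is of abelian type. In particular it is finite dimensional in the sense of Kimura.
\end{itemize}
\end{introB}

The closest earlier work is that of Barbieri-Viale \cite{bv}. He deduces the conjecture from \cite{oai} for uniruled threefolds and for threefolds fibred in surfaces with $p_g=0$, and he proves it for threefolds with a smooth minimal model of Kodaira dimension zero. See also \cite{bal}, which brings in the Lefschetz standard conjecture.

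To go further, one has to deal with fibres that do carry holomorphic forms. We show that the relevant zero cycles on such a fibre are restrictions of cycles on an \'etale cover whose push-forward is zero. They then vanish on the threefold, because torsion points of an abelian variety all have the same class in $A_0$. This use of torsion points goes back to Bloch, Kas and Lieberman \cite{bkl}. The covers come from the Chen-Jiang decomposition \cite{cj,pps}, and Miyaoka's inequality \cite{mi} restricts the fibres which occur in the Gorenstein case.

We do not prove the conjecture for all threefolds, and we construct no new virtual classes. The theorem of \cite{oai}, at present a preprint, is used without a new proof. The cases left open are described in section 5.

\section{Comparing zero cycles on fibres and total spaces}

Unless stated otherwise, varieties are smooth, projective, connected and defined over $\nc$; minimal models may be singular. Chow groups $A_*(X)$ and $A^*(X)$ have rational coefficients. We denote by $T(X)\subset A_0(X)$ the group of classes of degree zero with trivial Albanese image. The word ``general'' refers to a dense Zariski open set.

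The group $A_0(X)$ is generated by the points of any dense open subset. It is a birational invariant, and rational maps act on it. We may therefore replace $X$ by a birational model whenever this is convenient.

The starting point is the theorem for surfaces. It is due to \cite{bkl} when $\kappa(S)\leq 1$, and to \cite[Cor.~1.2]{oai} in general.

\begin{thm}\label{thm:surface}
If $S$ is a surface with $p_g(S)=0$, then $T(S)=0$.
\end{thm}

The following lemma is standard.

\begin{lem}\label{lem:fibres}
Let $h:X\to Z$ be a surjective morphism. Suppose that, for general $z\in Z$, all points of $h^{-1}(z)$ have the same class in $A_0(X)$. Then $h_*:A_0(X)\to A_0(Z)$ is an isomorphism, and its inverse is induced by a correspondence.
\end{lem}
\begin{proof}
Choose a morphism $j:M\to X$ such that $hj$ is generically finite of degree $m>0$, and put $s:=\frac1m j_*(hj)^*$. Then $h_*s$ is the identity. For general $x\in X$, the class $sh_*[x]$ is the average of $m$ points in the fibre through $x$, so it equals $[x]$.
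\end{proof}

Our basic tool is the next observation.

\begin{lem}\label{lem:norm}
Let $W$ be smooth and projective, possibly disconnected. Let $b:W\to O$ be a morphism to an abelian variety which is smooth over a point $z\in O$, with fibre $F$. Let $\nu:O'\to O$ be an isogeny, and let $p:W':=W\times_OO'\to W$ be the projection. Choose $z'\in\nu^{-1}(z)$, and let $i:F\to W'$ be the inclusion of the fibre over $z'$.

If $\gamma\in A^*(W')$ satisfies $p_*\gamma=0$, then the image of $i^*\gamma$ in $A_*(W)$ vanishes.
\end{lem}
\begin{proof}
Set $n:=\deg\nu$. Push-forward by multiplication by $n$ is bijective on $A_0(O')$ \cite{be}. Hence all points of $\nu^{-1}(z)$ have the same class, and $[z']=\frac1n\nu^*[z]$. Pulling back to $W'$, we get $i_*[F]=\frac1n p^*b^*[z]$. Therefore
\[
p_*i_*i^*\gamma=\frac1n\,p_*\bigl(\gamma\cdot p^*b^*[z]\bigr)=\frac1n\,(p_*\gamma)\cdot b^*[z]=0.\qedhere
\]
\end{proof}

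In order to find such classes $\gamma$, we need two results on direct images. Let $a:X\to B$ be a surjective morphism to a possibly singular projective variety. By Koll\'ar's theorems \cite{ko}, the sheaves $R^ja_*\omega_X$ are torsion free, and
\begin{equation}\label{eq:kollar}
Ra_*\omega_X\cong\bigoplus_jR^ja_*\omega_X[-j].
\end{equation}
The second result is the Chen-Jiang decomposition \cite{cj}, in the form proved in \cite[Thm.~A]{pps}.

\begin{thm}\label{thm:cj}
Let $a:X\to A$ be a morphism to an abelian variety. For every $j$ there is a finite decomposition
\[
R^ja_*\omega_X\cong\bigoplus_k\cg_k,\qquad \cg_k=\alpha_k\otimes p_k^*\cf_k,
\]
where $\alpha_k\in\Pic^0(A)$ has finite order, $p_k:A\to A_k$ is a surjective homomorphism with connected kernel $K_k$, and $\cf_k$ is a nonzero $M$-regular sheaf on $A_k$.
\end{thm}

The only property of a nonzero $M$-regular sheaf $\cf_k$ that we use is that $H^0(\cf_k\otimes\beta)\neq0$ for all $\beta\in\Pic^0(A_k)$. An element of $\Pic^0(A)$ which is trivial on $K_k$ comes from $\Pic^0(A_k)$. Thus
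\begin{equation}\label{eq:nontrivial}
H^0(A,\cg_k)=0\quad\Longrightarrow\quad\alpha_k|_{K_k}\not\cong\co_{K_k}.
\end{equation}

\begin{prop}\label{prop:q2}
Let $X$ be a threefold with $p_g(X)=0$ and $q(X)\geq2$. Then the Albanese map of $X$ factors through a dominant rational map $h:X\dashrightarrow Z$ such that $\dim Z\in\{1,2\}$ and $h_*:A_0(X)\to A_0(Z)$ is an isomorphism.
\end{prop}
\begin{proof}
Let $a:X\to A$ be the Albanese map, and set $B:=a(X)$. Since $p_g(X)=0$, we have $\dim B\leq2$.

Suppose first that $B$ is a curve. Then $B$ is smooth of genus $q:=q(X)$, and the general fibre $F$ of $a$ is connected. Fujita's theorem \cite{fu} gives $\deg a_*\omega_{X/B}\geq0$, so by Riemann-Roch
\[
0=h^0(a_*\omega_X)\geq\deg a_*\omega_{X/B}+p_g(F)(q-1)\geq p_g(F).
\]
Hence $p_g(F)=0$, and we conclude as in \cite[Thm.~3.2]{bv}. If $q(F)=0$, we take $Z:=B$. If $q(F)>0$, then the Albanese image of $F$ is a curve. The image of the generic fibre of $a$ in its Albanese torsor is then a curve over $\nc(B)$, and we take for $Z\to B$ a model of this curve. In both cases, two points of a general fibre of $X\dashrightarrow Z$ lie on the same surface $F$ and have the same image in $\Alb(F)$. Now Thm.~\ref{thm:surface} and Lemma \ref{lem:fibres} apply.

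Suppose now that $B$ is a surface. Let $z\in B$ be general, so that $C:=a^{-1}(z)$ is a smooth, possibly disconnected curve. We claim that
\begin{equation}\label{eq:jac}
\Pic^0(C)\longrightarrow A_0(X)\quad\text{is zero.}
\end{equation}
Granting this, we take for $Z$ a resolution of the Stein factorization of $a$ and apply Lemma \ref{lem:fibres}.

Write $a_*\omega_X=\bigoplus\cg_k$ as in Thm.~\ref{thm:cj}. Taking fibres at $z$ and using Serre duality, we obtain decompositions
\[
H^0(C,\omega_C)=\bigoplus_kV_k,\qquad H^1(C,\co_C)=\bigoplus_kV_k^\vee.
\]
It suffices to find, for each $k$, an abelian subvariety of $\Pic^0(C)$ which maps to zero in $A_0(X)$ and whose tangent space contains $V_k^\vee$.

Fix $k$. Since $a_*\omega_X$ is torsion free on $B$, the support of $\cg_k$ is $B$. So $B$ is invariant under translation by $K_k$. Put
\[
O:=z+K_k,\qquad W:=a^{-1}(O),\qquad\alpha:=\alpha_k|_O,
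\]
and let $b:W\to O$ be the induced map. We regard $O$ as an abelian variety with origin $z$. By \eqref{eq:nontrivial}, the order $n$ of $\alpha$ is at least $2$.

The scheme $W$ is a general fibre of $X\to p_k(B)$. Hence it is smooth of dimension $\dim O+1$, and $\omega_W\cong\omega_X|_W$. The map $b$ is smooth over $z$ with fibre $C$. Generic base change over $p_k(B)$ gives $b_*\omega_W\cong(a_*\omega_X)|_O$, and the summand $\cg_k|_O$ of this sheaf is a sum of copies of $\alpha$. Consequently every $\lambda\in V_k^\vee$ is the fibre at $z$ of a homomorphism $b_*\omega_W\to\alpha$. By \eqref{eq:kollar}, applied to the components of $W$, this homomorphism extends to an element
\[
\xi\in\Hom(Rb_*\omega_W,\alpha)\cong\Hom(\omega_W,b^*\alpha\otimes\omega_W[1])=H^1(W,b^*\alpha).
\]
The isomorphism is Grothendieck duality. It restricts to Serre duality on the smooth fibre $C$, so $\xi|_C=\lambda$.

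Let $O'\to O$ be the cyclic cover defined by $\alpha$, and use the notation of Lemma \ref{lem:norm}. Let $P$ be the identity component of the kernel of the norm map $\Pic^0(W')\to\Pic^0(W)$. Its tangent space is
\[
\bigoplus_{l=1}^{n-1}H^1(W,b^*\alpha^l).
\]
Hence the tangent space of $i^*P\subset\Pic^0(C)$ contains $V_k^\vee$. For $N\in P$ we have $p_*c_1(N)=0$. By Lemma \ref{lem:norm}, the subvariety $i^*P$ maps to zero in $A_0(W)$, and therefore in $A_0(X)$. This proves \eqref{eq:jac}.
\end{proof}

\section{Threefolds fibred over an elliptic curve}

Throughout this section $X$ is a threefold with $p_g(X)=0$ and $q(X)=1$. Its Albanese map $f:X\to E$ is a fibration over an elliptic curve with connected fibres. We denote a general fibre by $F$. In contrast to the situation over a curve of higher genus, $p_g(F)$ may now be positive.

\begin{lem}\label{lem:cover}
There is an isogeny $E'\to E$ with the following property. Let $p:X':=X\times_EE'\to X$ and $i:F\to X'$ be as in Lemma \ref{lem:norm}. Then
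\[
i^*:H^2(X',\co_{X'})\longrightarrow H^2(F,\co_F)
\]
is surjective and vanishes on $p^*H^2(X,\co_X)$. If $h^{2,0}(X)=0$, the isogeny can be chosen so that the same holds for $H^1$.
\end{lem}
\begin{proof}
The sheaves $R^jf_*\omega_X$ are torsion free, hence locally free. Since $\omega_E$ is trivial, relative duality gives
\[
R^{2-j}f_*\co_X\cong(R^jf_*\omega_X)^\vee.
\]
As $E$ is a curve, $H^0(E,R^jf_*\omega_X)$ is a quotient of $H^j(X,\omega_X)$. The latter vanishes for $j=0$, and also for $j=1$ if $h^{2,0}(X)=0$. For these $j$, Thm.~\ref{thm:cj} and \eqref{eq:nontrivial} show that $R^jf_*\omega_X$ is a direct sum of nontrivial line bundles of finite order. The same is then true of $R^{2-j}f_*\co_X$.

In particular this bundle has no sections, so $H^{2-j}(X,\co_X)$ restricts to zero on $F$. Choose $E'\to E$ so that the bundle becomes trivial, and let $f':X'\to E'$ be the projection. Then both maps
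\[
H^{2-j}(X',\co_{X'})\longrightarrow H^0(E',R^{2-j}f'_*\co_{X'})\longrightarrow H^{2-j}(F,\co_F)
\]
are surjective.
\end{proof}

We consider the following condition, which depends only on the birational class of $X$:
\begin{equation}\tag{T}\label{eq:T}
\text{for general $F$, the map $T(F)\to A_0(X)$ is zero.}
\end{equation}
By Thm.~\ref{thm:surface}, it is satisfied when $p_g(F)=0$.

\begin{prop}\label{prop:reduction}
If \eqref{eq:T} holds, then $A_0(X)$ is supported on a surface. If in addition $h^{2,0}(X)=0$, then $f_*:A_0(X)\to A_0(E)$ is an isomorphism. In particular, \eqref{eq:T} implies Bloch's conjecture for $X$.
\end{prop}
\begin{proof}
Let $H\subset X$ be a smooth very ample surface. The Jacobian of $H\cap F$ maps onto $\Alb(F)$. So $A_0(F)$ is generated by $T(F)$ and the points of $H\cap F$, and \eqref{eq:T} shows that $A_0(X)$ is supported on $H$.

Suppose that $h^{2,0}(X)=0$, and take $X'$ as in Lemma \ref{lem:cover}. Let $P$ be the identity component of the kernel of the norm map $\Pic^0(X')\to\Pic^0(X)$. Its tangent space is a complement of $p^*H^1(X,\co_X)$, so $i^*:P\to\Pic^0(F)$ is surjective. Intersection with $H$ defines an isogeny $\Pic^0(F)\to\Alb(F)$. Hence the classes of degree zero in $A_0(F)$ are generated by $T(F)$ together with the classes
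\[
i^*\bigl(c_1(N)\cdot p^*H\bigr),\qquad N\in P.
\]
Since $p_*(c_1(N)\cdot p^*H)=p_*c_1(N)\cdot H=0$, these classes vanish in $A_0(X)$ by Lemma \ref{lem:norm}. Thus Lemma \ref{lem:fibres} applies to $f$, and $A_0(X)$ is supported on any curve which dominates $E$.

This settles the cases $w=2$ and $w=1$ of the conjecture. The case $w=0$ does not arise, as $q(X)=1$.
\end{proof}

We now verify \eqref{eq:T} in three situations. Recall that a surface $S$ with $\chi(\co_S)\leq0$ is rationally dominated by a product of two curves. Indeed, if $S$ is not ruled, then its minimal model has Euler number zero. It is therefore abelian, or elliptic with constant $j$-invariant. Consequently the motive of $S$ is of abelian type and finite dimensional \cite{ki}.

\begin{prop}\label{prop:chi0}
If $\chi(\co_F)\leq0$, then \eqref{eq:T} holds.
\end{prop}
\begin{proof}
Take $X'$ as in Lemma \ref{lem:cover}, and fix an ample class $H'$ on $X'$. Since $F$ is not of general type, we have $\kappa(X')<3$. Tankeev \cite{ta} has proved the Lefschetz standard conjecture for all threefolds with $\kappa<3$. So there is a correspondence $\Lambda\in A^2(X'\times X')$ which induces the inverse of
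\[
H'\cup\,\cdot\,:H^2(X',\nq)\longrightarrow H^4(X',\nq).
\]
Define correspondences
\[
e:=\mathrm{id}-\frac{1}{\deg p}\,p^*p_*,\qquad\Gamma:=i^*\circ e\circ\Lambda\circ i_*\in A^2(F\times F).
\]
We have $p_*e=0$. By Lemma \ref{lem:norm}, the group $\Gamma_*A_0(F)$ maps to zero in $A_0(X)$. It remains to show that this group contains $T(F)$.

First we compute $\Gamma$ on $H^{2,0}(F)$. Consider the positive definite Hermitian forms
\[
\int_{X'}\sigma\wedge\bar\tau\wedge H'\ \text{ on }H^{2,0}(X'),\qquad\int_F\sigma\wedge\bar\tau\ \text{ on }H^{2,0}(F).
\]
For $\sigma\in H^{2,0}(F)$ and $\tau\in H^{2,0}(X')$ we have
\[
\int_{X'}\Lambda i_*\sigma\wedge\bar\tau\wedge H'=\int_{X'}i_*\sigma\wedge\bar\tau=\int_F\sigma\wedge i^*\bar\tau.
\]
Thus $\Lambda i_*$ is the adjoint of $i^*$. By the complex conjugate of Lemma \ref{lem:cover}, the map $i^*:H^{2,0}(X')\to H^{2,0}(F)$ is surjective and satisfies $i^*e=i^*$. Hence $\Gamma$ is bijective on $H^{2,0}(F)$.

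Take the characteristic polynomial of $\Gamma$ on $H^2(F,\nq)$, divide by the largest possible power of the variable, and rescale. This gives a polynomial $Q\in\nq[t]$ with $Q(0)=1$ such that $\Theta:=Q(\Gamma)$ annihilates $H^{2,0}(F)$.

Let $\pi\in A^2(F\times F)$ be the transcendental projector of \cite{kmp}. It acts as the identity on $T(F)$, and on cohomology as the projection onto the transcendental part $H^2_{tr}(F)$. A Hodge endomorphism of $H^2_{tr}(F)$ which vanishes on $H^{2,0}(F)$ is zero. So $\pi\Theta\pi$ is homologically trivial. Since the motive of $F$ is finite dimensional, $\pi\Theta\pi$ is nilpotent \cite[Prop.~7.5]{ki}.

The correspondence $\Gamma$ preserves $T(F)$, and $\Theta$ agrees with $\pi\Theta\pi$ on this group. Hence $Q(\Gamma)^N=0$ on $T(F)$ for some $N$. As $Q(0)=1$, it follows that $\Gamma$ is bijective on $T(F)$.
\end{proof}

\begin{prop}\label{prop:k3}
If $F$ is birational to a K3 surface, then \eqref{eq:T} holds.
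\end{prop}
\begin{proof}
We may assume that the general fibres are K3 surfaces. By Lemma \ref{lem:cover}, their two-forms are restrictions of a global class on $X'$, so their periods are locally constant. By the local Torelli theorem the family is isotrivial. A polarized K3 surface has a finite automorphism group. Therefore $X$ is birational over $E$ to a quotient $(F\times D)/G$, where $D$ is a curve, $G$ is a finite group acting faithfully on both factors, and $D/G=E$.

Let $\chi$ be the character of $G$ on $H^{2,0}(F)$, with kernel $G_0$. Since $p_g(X)=0$, the character $\chi^{-1}$ does not occur in $H^0(D,\omega_D)$. In particular $\chi\neq1$. Moreover, the cyclic cover $E_1:=D/G_0\to E$ is \'etale. Otherwise the eigensheaf of the direct image of $\omega_{E_1}$ for the faithful character $\chi^{-1}$ would have positive degree, and hence a nonzero section.

Thus $G/G_0$ acts on the elliptic curve $E_1$ by translations of finite order, and so trivially on $A_0(E_1)$. For $d\in D$, the class
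\[
\delta:=\frac1{|G_0|}\sum_{g\in G_0}[gd]\in A_0(D)
\]
is pulled back from $E_1$, and is therefore $G$-invariant.

Let $x\in T(F)$. Symplectic automorphisms of finite order act trivially on $A_0(F)$, by the theorem of Voisin and Huybrechts \cite{vo1,hu}. Averaging first over $G_0$ and then over $G$, we find that $x\times[d]$ has the same image in $A_0(X)$ as
\[
\Bigl(\frac1{|G|}\sum_{g\in G}g_*x\Bigr)\times\delta.
\]
The first factor is pulled back from $T(S)$, where $S$ is a resolution of $F/G$. Since $\chi\neq1$, we have $p_g(S)=0$, so $T(S)=0$.
\end{proof}

For the last situation we use the minimal model and abundance theorems for threefolds \cite{flips}. If $\kappa(X)=-\infty$, then $X$ is uniruled. Otherwise $X$ has a minimal model, and for each minimal model $Y$ there is a morphism with connected fibres
\[
\varphi:Y\longrightarrow W,\qquad K_Y\sim_\nq\varphi^*L,
\]
where $W$ is normal of dimension $\kappa(X)$ and $L$ is an ample $\nq$-divisor. Since $Y$ has rational singularities, $f$ induces a morphism $Y\to E$, which we also denote by $f$.

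\begin{prop}\label{prop:horizontal}
Suppose that $\kappa(X)\geq0$, and that $f$ is not constant on the general fibre of $\varphi$. Then \eqref{eq:T} holds.
\end{prop}
\begin{proof}
Set $K:=\nc(W)$, and let $V$ be the generic fibre of $\varphi$. We claim that $\Aut^0(V)$ is an abelian variety over $K$, and that the homomorphism
\[
\Aut^0(V)\longrightarrow E_K,\qquad g\longmapsto f\circ g-f
\]
is surjective. Here $f\circ g-f$ is constant by the rigidity lemma.

The claim can be checked over $\bar K$, which is isomorphic to $\nc$. The variety $\bar V:=V_{\bar K}$ has canonical singularities and torsion canonical class. It is not uniruled, so $\Aut^0(\bar V)$ has no linear subgroup of positive dimension, and is an abelian variety. By Kawamata's theorem \cite[Thm.~8.3]{ka}, the Albanese map of $\bar V$ becomes a product after base change by an isogeny. The invariant vector fields of $\Alb(\bar V)$ lift to this product, and after averaging over the deck group they lift to $\bar V$. Since $\Alb(\bar V)\to E_{\bar K}$ is surjective, the claim follows.

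By Poincar\'e reducibility, $\Aut^0(V)$ contains an elliptic curve over $K$ which maps onto $E_K$. Take the rational quotient of $V$ by this curve. After a modification of $X$, we obtain a morphism $h:X\to\Sigma$ onto a surface, whose general fibre is a curve of genus one dominating $E$.

The morphism $(h,f):X\to\Sigma\times E$ is surjective. Two points in a general fibre lie on the same curve of genus one and differ there by a torsion point. By Lemma \ref{lem:fibres},
\[
(h,f)_*:A_0(X)\longrightarrow A_0(\Sigma\times E)
\]
is an isomorphism. If $F=f^{-1}(t)$, it sends the image of $T(F)$ into $T(\Sigma)\times[t]$. Finally,
\[
p_g(\Sigma)=p_g(\Sigma\times E)\leq p_g(X)=0,
\]
so $T(\Sigma)=0$ by Thm.~\ref{thm:surface}.
\end{proof}

\section{Bloch's conjecture and Miyaoka's inequality}

Let $Y$ be a minimal model of a threefold. Its singularities are isolated. For a $\nq$-Cartier divisor $N$ on $Y$, the number $c_2\cdot N$ is computed on a resolution which is an isomorphism over the smooth locus. Miyaoka's theorem \cite[Thm.~1.1]{mi} gives
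\begin{equation}\label{eq:miyaoka}
3c_2\cdot N\geq K_Y^2\cdot N\geq0\qquad\text{for every nef }N.
\end{equation}
If $Y$ is Gorenstein, the singularities do not contribute to the Riemann-Roch formula \cite[(10.3)]{re}, and
\begin{equation}\label{eq:rr}
\chi(\co_Y)=-\frac1{24}\,c_2\cdot K_Y.
\end{equation}

\begin{prop}\label{prop:gorenstein}
Let $X$ be a threefold with $p_g(X)=0$ which has a Gorenstein minimal model $Y$. Then $q(X)\geq h^{2,0}(X)+1$. If $q(X)=1$, then \eqref{eq:T} holds, and the Albanese map induces an isomorphism $A_0(X)\cong A_0(E)$.
\end{prop}
\begin{proof}
By \eqref{eq:miyaoka} and \eqref{eq:rr},
\[
1-q(X)+h^{2,0}(X)=\chi(\co_Y)\leq0.
\]
Suppose that $q(X)=1$. Then $h^{2,0}(X)=0$ and $c_2\cdot K_Y=0$. By Prop.~\ref{prop:reduction} it suffices to prove \eqref{eq:T}. By Prop.~\ref{prop:horizontal} we may assume that $f=g\circ\varphi$ for a rational map $g:W\dashrightarrow E$.

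There is a boundary $\Delta$ such that $(W,\Delta)$ is Kawamata log terminal \cite[Thm.~0.2]{am}. So $W$ has rational singularities, and $g$ is a morphism. Let $t\in E$ be general, and let $F_Y=\varphi^*g^*(t)$ be the fibre in $Y$. For a small rational $\epsilon>0$, the divisor $L-\epsilon g^*(t)$ is ample, so $K_Y-\epsilon F_Y$ is nef. Now \eqref{eq:miyaoka} yields
\[
0\leq c_2\cdot(K_Y-\epsilon F_Y)=-\epsilon\,c_2\cdot F_Y.
\]
The surface $F_Y$ is smooth, lies in the smooth locus of $Y$, and has trivial normal bundle. Hence its Euler number is $c_2\cdot F_Y\leq0$, and it is not of general type. Its canonical class is nef, so $K_{F_Y}^2=0$. Noether's formula gives $\chi(\co_{F_Y})\leq0$. Since $F$ is birational to $F_Y$, Prop.~\ref{prop:chi0} applies.
\end{proof}

\begin{thm}\label{thm:main}
Bloch's conjecture holds for a threefold $X$ in each of the following cases:
\begin{itemize}
\item[i)] $X$ has a Gorenstein minimal model.
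\item[ii)] $q(X)\geq 2$.
\item[iii)] $q(X)=1$ and $\kappa(X)\leq 1$.
\end{itemize}
\end{thm}
\begin{proof}
There is nothing to prove unless $p_g(X)=0$. Suppose that a dominant rational map $X\dashrightarrow Z$ with $\dim Z\leq2$ induces an isomorphism on $A_0$. Then the conjecture for $X$ follows from the conjecture for $Z$, because $h^{i,0}(Z)\leq h^{i,0}(X)$, and the conjecture for $Z$ follows from Thm.~\ref{thm:surface}. Hence Prop.~\ref{prop:q2} proves ii). Part i) now follows from Prop.~\ref{prop:gorenstein}.

It remains to prove iii). If $X$ is uniruled, we apply the same remark to its maximal rationally connected fibration, using Lemma \ref{lem:fibres}. Otherwise, by Prop.~\ref{prop:reduction} and Prop.~\ref{prop:horizontal}, we may assume that $f$ is constant on the general fibre of $\varphi$. Then $\kappa(X)=1$, and $F$ is birational to a general fibre of $\varphi$. So $F$ is birational to an Enriques, bielliptic, abelian or K3 surface. Condition \eqref{eq:T} follows from Thm.~\ref{thm:surface} in the first two cases, from Prop.~\ref{prop:chi0} in the third, and from Prop.~\ref{prop:k3} in the last.
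\end{proof}

A rational Chow motive is \emph{of abelian type} if it is a direct summand of a sum of Tate twists of motives of abelian varieties.

\begin{thm}\label{thm:structure}
Let $X$ be a threefold with $p_g(X)=0$ which has a Gorenstein minimal model.
\begin{itemize}
\item[i)] There is a dominant rational map $X\dashrightarrow Z$, where $Z$ is a curve or a surface with $\chi(\co_Z)\leq 0$, which induces an isomorphism of the integral Chow groups of zero cycles.
\item[ii)] The rational Chow motive of $X$ is of abelian type. In particular it is finite dimensional in the sense of Kimura.
\end{itemize}
\end{thm}
\begin{proof}
By Prop.~\ref{prop:q2} and Prop.~\ref{prop:gorenstein}, the Albanese map factors through a dominant rational map $h:X\dashrightarrow Z$ with $\dim Z\in\{1,2\}$ which is bijective on $A_0$. The map $\Alb(X)\to\Alb(Z)$ is surjective and has a left inverse, so it is an isomorphism. If $Z$ is a surface, we get
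\[
\chi(\co_Z)=1-q(X)+p_g(Z)\leq1-q(X)+h^{2,0}(X)\leq0.
\]
By Roitman's theorem \cite{ro}, the integral Albanese kernels of $X$ and $Z$ are uniquely divisible. They therefore coincide with $T(X)$ and $T(Z)$, which are identified by $h_*$. This proves i).

For ii) we use a familiar argument; compare \cite{vi}. Let $s$ be the correspondence constructed in the proof of Lemma \ref{lem:fibres}, which inverts $h_*$. Put $\rho:=s\circ h\in A^3(X\times X)$. Both $\rho$ and its transpose $\rho^t$ factor through Tate twists of the motive of $Z$, which is of abelian type.

The correspondence $\Delta_X-\rho$ annihilates $A_0(X)$. By Bloch and Srinivas \cite{bs}, it is supported on $D\times X$ for a divisor $D\subset X$. Let $j:S\to X$ be the disjoint union of resolutions of the components of $D$. Then $\Delta_X-\rho=\beta\circ j^*$ for some $\beta\in A_3(S\times X)$, and
\[
(\Delta_X-\rho^t)\circ(\Delta_X-\rho)=j_*\circ(\beta^t\circ\beta)\circ j^*.
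\]
Here $\beta^t\circ\beta\in A_3(S\times S)$ is a divisor class. On each component $S_1\times S_2$ it is a sum of classes pulled back from $S_1$, from $S_2$, and from $\Alb(S_1)\times\Alb(S_2)$. The first two factor through Tate motives, and the third through a Tate twist of the motive of $\Alb(S_1)$. Hence every term on the right of
\[
\Delta_X=\rho+\rho^t-\rho^t\circ\rho+j_*\circ(\beta^t\circ\beta)\circ j^*
\]
factors through a motive of abelian type. So the motive of $X$ is a direct summand of such a motive, and it is finite dimensional by \cite{ki}.
\end{proof}

\begin{rem}
If $X$ in Thm.~\ref{thm:structure} is of general type, then $Z$ can be taken to be a curve of genus at least two. The integral zero cycles of degree zero on $X$ are then parametrized by its Jacobian.
\end{rem}
Indeed, in this case \eqref{eq:miyaoka} and \eqref{eq:rr} give $q(X)\geq h^{2,0}(X)+2$. If the Albanese image were a surface, the surface $Z$ of Prop.~\ref{prop:q2} would be non-ruled with $\chi(\co_Z)<0$, which is impossible. So the image is a curve of genus $q(X)\geq 2$. The general fibre $F$ is of general type with $p_g(F)=0$, hence $q(F)=0$, and $Z$ is this curve.

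\section{Connection with the virtual fundamental classes}

Virtual classes enter our arguments only through Thm.~\ref{thm:surface}, for surfaces of general type. In \cite{oai} they arise on the fixed loci of a Quot scheme, which parametrize pairs of effective divisors together with finite subschemes. When $p_g>0$, the obstruction spaces of the relevant fixed loci acquire a trivial summand $H^2(\co)$, and their contributions vanish; see \cite[\S2]{bv}. The same summand underlies the simple type property of the Poincar\'e invariants \cite{dko,ck}. By Mumford's theorem, no relation on the surface alone can kill $T(F)$ in this case. Section 3 obtains the vanishing on the threefold from the monodromy instead.

Two classes of non-uniruled threefolds with $p_g=0$ are not covered by our results. In both, the minimal models are not Gorenstein.
\begin{itemize}
\item[i)] Regular threefolds. Our method says nothing about these.
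\item[ii)] Threefolds with $q=1$ and $\kappa\in\{2,3\}$, whose Albanese map factors through the Iitaka fibration and has a general fibre $F$ with $p_g(F)>0$ and $\chi(\co_F)>0$.
\end{itemize}
In the second class the two-forms of the fibres have constant periods, by Lemma \ref{lem:cover}. The proof of Prop.~\ref{prop:chi0} applies to such a threefold as soon as its \'etale cover $X'$ satisfies the Lefschetz standard conjecture and the general fibre has a finite dimensional motive.

\end{document}
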